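\documentclass[12pt]{iopart}
\usepackage{amssymb,amsthm}

\eqnobysec
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\wt}{\tilde}
\newcommand{\wh}{\hat}
\renewcommand{\th}[1]{\wh{\wt{#1}}}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\newcommand{\sfm}{\mathsf{m}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfg}{\mathsf{g}}

\newcommand{\sn}{\mathop{\mathrm{sn}}\nolimits}
\newcommand{\ord}{\mathop{\mathrm{ord}}\nolimits}

\begin{document}
\paper{The spectral curve as a complete B\"acklund invariant of discrete KdV-type equations}
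\date{Claude. Autonomous unpublished manuscript}
\begin{abstract}
We classify the quad equations of Adler, Bobenko and Suris up to B\"acklund transformations.
The transformations may have any finite rank and any finite stencil, and need be neither algebraic nor autonomous.
A complete invariant is the spectral curve with two marked points.
Thus no such transformation leads from Q4 to the lattice Schwarzian Korteweg-de Vries (KdV) equation or back, and two instances of Q4 are connected exactly when an isomorphism of their elliptic spectral curves matches the differences of their lattice parameters.
The same invariant separates Q4 from its multi-quadratic counterpart Q4$^*$.
\end{abstract}

\section{Introduction}\label{INTRO}
A B\"acklund transformation between two equations can be established by writing it down, but to rule one out requires an {\it invariant}.
For partial differential equations of KdV type, Svinolupov, Sokolov and Yamilov \cite{ssy} found that the Krichever-Novikov equation is not brought to KdV by a differential substitution.
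Igonin and Manno \cite{igo,im} extended this to all B\"acklund transformations, and showed that the elliptic curve of the equation is an invariant, by computing Lie algebras which control its zero-curvature representations.

On the lattice the corresponding equations form the list of Adler, Bobenko and Suris (ABS) \cite{abs1,abs2}, headed by Adler's equation Q4 \cite{adl}.
Various members of the list were related in \cite{nc,atk1,nah}.
Atkinson and Joshi \cite{aj} then used their Schwarzian variable to transform every member except Q4 into the lattice Schwarzian KdV equation, leaving at most two essentially different equations.
On the strength of the continuous analogy they expected Q4 to stay apart.
We know of no proof of this in the literature, nor of a criterion for two instances of Q4 to be connected.

Both questions are settled here, in Proposition \ref{class}.
The equations other than Q4 form one class, and no instance of Q4 belongs to it.
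Of the three parameters $k,\alpha,\beta$ of Q4 only two survive: its class is the isomorphism class of an elliptic curve together with the point $\alpha-\beta$.
The negative statements hold for analytic transformations with any finite number of auxiliary fields and arbitrary dependence on the lattice site, and no inverse is assumed to exist.
The positive statements are realised by rational transformations.
We also show that no transformation connects Q4 with the multi-quadratic equation Q4$^*$ of Atkinson and Nieszporski \cite{an}, taken in its single-valued form.
This answers a question recently posed by Kolesnikov \cite{kol}.

Our method differs from that of \cite{igo,im} in that only the linearised equation is analysed.
It borrows two ideas.
One is that functions on the spectral curve act on the linearised equation, which is visible in the elliptic relation between recursion operators found in \cite{ds,mw}.
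The other is that a curve can be recovered from a space of Laurent series by asking which series stabilise it \cite{sw,mul}.
The main new step is to prove that an arbitrary transformation acts on such series by a change of local parameter followed by a multiplication.

Section \ref{TRANS} fixes the class of transformations.
The spectral curve is introduced in Section \ref{RICC} and recovered from the linearised equation in Section \ref{LIN}.
Section \ref{VAR} constructs the variations with which its invariance is proved in Section \ref{INV}.
The classification is completed in Section \ref{ABS}, and Section \ref{STAR} treats Q4$^*$.

\section{Transformations of finite rank}\label{TRANS}
We write $x=(n,m)$ for a vertex of $\ZZ^2$, $0$ for the origin, $e_1,e_2$ for the unit vectors and $|x|=\max(|n|,|m|)$.
Shifts by $e_1$ and $e_2$ are indicated by a tilde and a hat.

Solutions will be regarded as functions of their initial data.
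Let $\cF$ be an algebraic closure of the field of germs of meromorphic functions of countably many variables, each germ involving finitely many of them.
New variables are adjoined when needed.
We say that $g\in\cF$ is a {\it function of} $g_1,\ldots,g_j$ if $\rmd g=\sum a_i\,\rmd g_i$ with $a_i\in\cF$.
If the $\rmd g_i$ are independent, then $\sum\rmd a_i\wedge\rmd g_i=0$ shows that each $a_i$ is again a function of $g_1,\ldots,g_j$ (Cartan's lemma).
An $\cF$-linear form on differentials, composed with $\rmd$, is a derivation $\delta$ of $\cF$.
We call it a {\it variation} and identify it with the form.
Variations act on series coefficient by coefficient.
Dimensions are over $\cF$ unless stated otherwise.

A solution $u:\ZZ^2\rightarrow\cF$ of a quad equation is {\it generic} if its values on the two coordinate axes have independent differentials.
Let $U$ be the span of all $\rmd u_z$, and $U_x(N)$ the span of those with $|z-x|\leq N$.
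Our equations can be solved for each vertex of a quadrilateral, so $U_x(N)$ has a basis of $4N+1$ elements, coming from the row and column through $x$.
For an ABS equation the values of $u$ generate the field $\CC(u)$ of rational functions of the data on the axes, on which shifts act as automorphisms.

\begin{definition}\label{trdef}
A transformation of rank $\ell\geq0$ from an equation $\cP$ to an equation $\cP^*$ consists of generic solutions $u$ of $\cP$ and $u^*$ of $\cP^*$, a function $y:\ZZ^2\rightarrow\cF^\ell$ and an integer $R\geq0$, such that at every vertex $x$:
\begin{enumerate}
\item the differentials of the components of $y_x$ are independent modulo $U$;
\item $u^*_x$, and the components of $y$ at the four neighbours of $x$, are functions of $y_x$ and of the $u_z$ with $|z-x|\leq R$.
\end{enumerate}
\end{definition}
This is a lattice version of the description by coverings \cite{kv}.
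It includes every analytic system
\begin{equation}
\wt{y}=F_{n,m}(y,[u]),\quad \wh{y}=G_{n,m}(y,[u]),\quad u^*=\Phi_{n,m}(y,[u]),
\end{equation}
where $[u]$ stands for the values on a fixed finite stencil, provided the first two equations are compatible on solutions of $\cP$ and locally invertible in $y$, and $u^*$ is a generic solution of $\cP^*$.
One takes $y_0$ and the data of $u$ on the axes as variables, near any solution where the formulae are analytic.
Miura transformations have $\ell=0$, and the familiar two-point B\"acklund transformations have $\ell=1$, $y=u^*$.
Genericity of $u^*$ excludes constructions which only produce special solutions.

Let $Y_x$ be the span of the differentials of the components of $y_x$.
By (ii) the space $V:=U+Y_x$ does not depend on $x$, so (i) need only be checked at the origin.
We put $V_x(N):=U_x(N)\oplus Y_x$.

The transformations we shall construct are of a much narrower kind.
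\begin{definition}\label{eqdef}
An equivalence between $\cP$ and $\cP'$ is an algebraic system for $\ell+1$ fields, written either as $(u,z)$ or, after an invertible algebraic change at each vertex, as $(u',z')$, with the following properties.
For a generic solution $u$ of $\cP$ and $\ell$ new variables $z_0$ the system has a solution, in which $u'$ satisfies $\cP'$, and the same holds with primed and unprimed objects exchanged.
In these solutions $z$ at either end of an edge is a function of $z$ at the other end and $u$ at both ends, and likewise for $z'$ and $u'$.
\end{definition}
\begin{prop}\label{comp}
If there is a transformation from $\cP$ to $\cP^*$, then there is still one after either equation is replaced by an equivalent equation.
\end{prop}
\begin{proof}
Apply an equivalence to a generic $u$, with new variables $z_0$.
Consider $z_0$ together with the $4N+1$ values of $u$ on the axes within distance $N$ of the origin, and the corresponding primed list.
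The two lists have equal length and are functions of each other.
So $u'$ is generic, and the span of $U$ and $\rmd z_0$ is the direct sum of $U'$ and the $\ell$-dimensional span of $\rmd z'_0$.
If $u,y,u^*$ is a transformation, it follows that $u',(z',y),u^*$ is one.
Applying an equivalence to $u^*$ instead gives the transformation $u,(y,z),(u^*)'$.
\end{proof}
Starting from the identity, we see in particular that a chain of equivalences yields a transformation in each direction.

\section{The Riccati system on the spectral curve}\label{RICC}
The two equations to be compared can be handled together by writing
\begin{equation}
\fl\qquad\eqalign{
\cQ_{\alpha,\beta}(u,\wt{u},\wh{u},\th{u}):=f(\alpha)(u\wt{u}+\wh{u}\th{u})-f(\beta)(u\wh{u}+\wt{u}\th{u})-f(\alpha-\beta)(u\th{u}+\wt{u}\wh{u})\\
\qquad\qquad+\epsilon f(\alpha)f(\beta)f(\alpha-\beta)(1+u\wt{u}\wh{u}\th{u})=0,}
\label{Q}
\end{equation}
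with the data of Table \ref{data}.
This form of Q4 is due to Hietarinta \cite{hie}.
The parameters lie on a curve $E$, on which a finite group $G$ acts freely by translations.
\begin{table}[t]
\begin{center}
\begin{tabular}{llllll}
\hline
& $f(z)$ & $\epsilon$ & $E$ & $G$ & $C=E/G$\\
\hline
Q4 & $\sqrt{k}\sn(z)$ & $1$ & $\CC/2\Lambda$ & $\Lambda/2\Lambda$ & $\CC/\Lambda$\\
Lattice Schwarzian KdV & $z$ & $0$ & $\mathbb{P}^1$ & trivial & $\mathbb{P}^1$\\
\hline
\end{tabular}
\end{center}
\caption{The two cases of (\ref{Q}). The modulus is $k\neq0,\pm1$, and $\Lambda=2K\ZZ+\rmi K'\ZZ$ is half the period lattice of $\sn$.}
\label{data}
\end{table}
\begin{definition}
Equation (\ref{Q}), with $\alpha,\beta\in\CC$, is non-degenerate if $0,\alpha,\beta$ are distinct points of $C$.
Its marked spectral curve is $(C;\alpha,\beta)$.
\end{definition}
Non-degeneracy is assumed throughout.
Observe that the origin is not marked.

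Fix a generic solution $u$.
Consistency on the cube \cite{abs1,nij} means that the Riccati system
\begin{equation}
\cQ_{\alpha,\kappa}(u,\wt{u},v,\wt{v})=0,\quad \cQ_{\beta,\kappa}(u,\wh{u},v,\wh{v})=0\label{bt}
\end{equation}
is compatible, and that $v$ again satisfies (\ref{Q}).
We let $\kappa$ vary on $E$, so the M\"obius maps $\sfr_1:v\mapsto\wt{v}$ and $\sfr_2:v\mapsto\wh{v}$ are defined over the function field $\cF(E)$.
As in \cite{aj} we integrate them in the M\"obius group:
\begin{equation}
\wt{\sfs}=\sfr_1\cdot\sfs,\quad \wh{\sfs}=\sfr_2\cdot\sfs,\quad \sfs_0=\mathrm{id}.
\end{equation}

The biquadratic of (\ref{Q}) is
\begin{equation}
\fl\qquad\cH_\kappa(u,v):=\frac{u^2+v^2-\epsilon f(\kappa)^2(1+u^2v^2)-2uvf'(\kappa)/f'(0)}{2f(\kappa)}.
\end{equation}
Let $\cB$ be the first polynomial in (\ref{bt}), and $\Delta=2f(\alpha)f(\kappa)f(\alpha-\kappa)$.
Expanding $\cB_v\cB_{\wt{v}}-\cB\cB_{v\wt{v}}$ and its analogues, and using the addition law of $f$, gives the standard identities
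\begin{equation}
\fl\qquad
\cB_v\cB_{\wt{v}}=\Delta\cH_\alpha(u,\wt{u}),\quad
\cB_{\wt{u}}\cB_{\wt{v}}=-\Delta\cH_\kappa(u,v),\quad
\cB_u\cB_v=-\Delta\cH_\kappa(\wt{u},\wt{v})
\label{ids}
\end{equation}
on $\cB=0$.
The first right-hand side is, up to sign, the determinant of $\sfr_1$.
Hence $\sfr_1$ is {\it regular}, meaning that it is represented by a regular invertible matrix, except over the points $0$ and $\alpha$ of $C$.
(For $\epsilon=0$ it is the identity at $\kappa=\infty$.)
Likewise $\sfr_2$ is regular except over $0$ and $\beta$.

We regard a polynomial $\xi(c)$ of degree at most two as a vector field, and write its pull-back by a M\"obius map as
\begin{equation}
(\xi|\sfm)(c):=\xi(\sfm(c))/\sfm'(c).
\end{equation}
For Q4 we have $f(z+2K)=-f(z)$ and $f(z+\rmi K')=1/f(z)$.
Thus each $\omega\in G$ determines a map $\sfg_\omega$ of the form $c\mapsto\pm c^{\pm1}$ with $f(z+\omega)=\sfg_\omega(f(z))$.
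Substitution in (\ref{bt}) shows that $\kappa\rightarrow\kappa+\omega$ conjugates $\sfr_1$ and $\sfr_2$ by $\sfg_\omega$.
Let $\fg$ be the space of those $\xi$, with coefficients in $\cF(E)$, which become $\xi|\sfg_\omega$ under $\kappa\rightarrow\kappa+\omega$ for all $\omega\in G$.
Because $G$ acts freely, $\fg$ is the space of rational sections of a rank-three vector bundle $\cV$ on $C$, and has dimension three over $\cF(C)$.
It is preserved by $\xi\mapsto\xi|\sfs_x$.
The same substitution shows that it contains $\cH_\kappa(u_x,\cdot)$, whose only pole on $C$ is a simple one at $0$.

The singularities of the Riccati maps at $0$ do not accumulate along the lattice.
Indeed, with $\kappa=z^2$, $v=u+z\eta$ and $\wt{v}=\wt{u}+z\wt{\eta}$ we find
\begin{equation}
\cB=z^2f(\alpha)\left[\eta\wt{\eta}-2f'(0)\cH_\alpha(u,\wt{u})\right]+O(z^3),\label{origin}
\end{equation}
and similarly in the second direction.
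So in the variable $\eta$ every $\sfs_x$ is regular at $z=0$.
Passing between $v$ and $\eta$ costs a vector field at most one power of $z$ at each end.
Therefore {\it pull-back by $\sfs_x$ raises the order of a pole at $\kappa=0$ by at most one, whatever $x$ is}.

The behaviour at the marked points is different.
Put $t=\kappa-\alpha$ and $\cO=\cF[[t]]$, embed $\cF(E)$ in $\cF((t))$, and let $\ord$ denote the order in $t$.
\begin{prop}\label{formal}
System (\ref{bt}) has unique solutions $v^\pm$ with $v_x^\pm\in u_{x\pm e_1}+t\cO$, and
\begin{equation}
\ord\sfs_x'(v_0^\pm)=\mp n.\label{mult}
\end{equation}
The coefficient of $t^j$ in $v_x^\pm$ is a rational function, the same for all $x$, of $u_x,\ldots,u_{x\pm(j+1)e_1}$, and it depends on the last of these.
The series $v_0^\pm$ are transcendental over $\cF(E)$.
\end{prop}
\begin{proof}
By the symmetry $n\rightarrow-n$ it is enough to treat $v^+$.
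At $t=0$ we have $\cB=f(\alpha)(u-\wt{v})(\wt{u}-v)$.
Since $u\neq\wt{\wt{u}}$, the map $\sfr_1^{-1}$ is a $t$-adic contraction from $\wt{\wt{u}}+t\cO$ into $\wt{u}+t\cO$.
This gives a unique solution on each row, with coefficients rational in $u_x,u_{x+e_1},\ldots$.
On it $\cB_v$ is a unit, so $\sfr_1'(v^+)=-\cB_v^2/(\Delta\cH_\alpha)$ has order $-1$.
At $t=0$ the map $\sfr_2$ is regular, and it sends $\wt{u}$ to $\th{u}$ by (\ref{Q}).
By compatibility and uniqueness it carries the solution on one row to that on the next, and $\sfr_2'(v^+)$ is a unit.
This proves (\ref{mult}).

For $j\geq0$ the map $\sfs_{j,0}$ does not involve $u_{j+1,0}$.
Differentiating $\sfs_{j,0}(v_0^+)=u_{j+1,0}+O(t)$ and using (\ref{mult}), we see that $\partial v_0^+/\partial u_{j+1,0}$ has order exactly $j$.
This is the assertion about the coefficients.

In particular their differentials span a space of infinite dimension.
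If $v_0^+$ were algebraic, its minimal polynomial $P$ would involve only finitely many elements of $\cF$.
Some variation $\delta$ would annihilate these but not $v_0^+$, contradicting $P'(v_0^+)\,\delta v_0^+=0$.
\end{proof}

Let $\xi(a,b)$ be the symmetric multi-affine polynomial with $\xi(c,c)=\xi(c)$.
We define the {\it components of $\xi$ at $\alpha$} to be
\begin{equation}
\xi^\pm:=\xi(v_0^\pm),\qquad \xi^0:=\frac{\xi(v_0^+,v_0^-)}{v_0^+-v_0^-}.
\end{equation}
As $v_0^+-v_0^-$ is a unit, they are coordinates on the $\cO$-module of quadratic polynomials over $\cO$.
The expression for $\xi^0$ is M\"obius invariant, so
\begin{equation}
(\xi|\sfs_x)^\pm=\frac{\xi(v_x^\pm)}{\sfs_x'(v_0^\pm)},\qquad
(\xi|\sfs_x)^0=\frac{\xi(v_x^+,v_x^-)}{v_x^+-v_x^-}.\label{pull}
\end{equation}
Exchanging the lattice directions gives series $w_x^\pm=u_{x\pm e_2}+O(\kappa-\beta)$ and {\it components at $\beta$}, for which the same statements hold with $m$ in place of $n$.

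\section{Recovering the curve from the linearised equation}\label{LIN}
In the present setting the usual squared eigenfunctions are the elements
\begin{equation}
X_x:=\cH_\kappa(u_x,\cdot)|\sfs_x\in\fg.
\end{equation}
\begin{prop}\label{sq}
The function $x\mapsto X_x$ satisfies the linearisation of (\ref{Q}) at $u$.
\end{prop}
\begin{proof}
Put $v_x=\sfs_x(c)$ with $c$ an indeterminate, and $v'=\partial v/\partial c$.
Then $X=\cH_\kappa(u,v)/v'$ and $\cB_vv'+\cB_{\wt{v}}\wt{v}'=0$, so by (\ref{ids})
\begin{equation*}
v'\cB_v(\cB_uX+\cB_{\wt{u}}\wt{X})=\cB_u\cB_v\cH_\kappa(u,v)-\cB_{\wt{u}}\cB_{\wt{v}}\cH_\kappa(\wt{u},\wt{v})=0.
\end{equation*}
The second direction is similar.
Thus $X$ satisfies the linearisation of (\ref{bt}) with $v$ held fixed, which determines it on a quadrilateral up to a factor.
By consistency, with $u$ and $v$ exchanged, the solutions $u$ of (\ref{bt}) for this $v$ form a one-parameter family of solutions of (\ref{Q}).
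Hence $X$ is tangent to such a family.
\end{proof}
By (\ref{mult}) and (\ref{pull}), the components $X_x^\pm$ have order exactly $\pm n$ at $\alpha$ and $\pm m$ at $\beta$, while $X_x^0$ is regular at both points.
We single out one component at $\alpha$, and the space spanned by its values:
\begin{equation}
\psi_x:=X_x(v_0^+),\qquad W:=\sum_x\cF\psi_x\subset\cF((t)).\label{psi}
\end{equation}
Thus $\psi$ solves the linearised equation and $\ord\psi_x=n$.
For fixed $z\in\ZZ^2$, each coefficient of $\psi_{x+z}/\psi_x$ is the shift by $x$ of a fixed element of $\CC(u)$.

Two subspaces are called {\it commensurable} if their intersection has finite codimension in both.
\begin{prop}\label{recover}
A series $g\in\cF((t))$ belongs to $\cF(C)$ if and only if $(gW+W)/W$ has finite dimension.
Moreover $\alpha$ and $\beta$ are precisely the points $P$ of $C$ for which $W$ lies in no finitely generated submodule of $\cF((t))$ over the local ring of $P$.
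\end{prop}
\begin{proof}
Let $M$ consist of the $\xi\in\fg$ which are regular away from $0,\alpha,\beta$, have at most a double pole at $0$, and have $\xi^0$ regular at $\alpha$ and at $\beta$.
Every $X_x$ lies in $M$, the condition at $0$ being a consequence of (\ref{origin}).
By subtracting a combination of the $X_{n,0}$ and $X_{0,m}$ we can remove the poles of any $\xi\in M$ at $\alpha$ and $\beta$.
What remains lies in the finite-dimensional space of sections of $\cV$ with at most a double pole at $0$.
So the $X_x$ span a subspace of finite codimension in $M$.
For $g\in\cF(C)$, the requirement $g\xi\in M$ imposes finitely many linear conditions on $\xi\in M$.
Evaluating at $v_0^+$ shows that $(gW+W)/W$ has finite dimension.

Conversely let $g\neq0$ have this property.
By Proposition \ref{formal}, evaluation at $v_0^+$ is injective on $\fg$, so its image has dimension three over $\cF(C)$.
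Consider the $\cF(C)$-subspaces of the image which contain a subspace of finite codimension in $W$.
They are closed under intersection, so there is a smallest one, $\cW\neq0$.
Since $\cW\cap g^{-1}\cW$ is among them, $g\cW\subset\cW$.
Hence $g$ is algebraic over $\cF(C)$, and $g=\xi(v_0^+)/\eta(v_0^+)$ for some $\xi,\eta\in\fg$.
Transcendence of $v_0^+$ forces $g\in\cF(E)$ and $\xi=g\eta$.
Then $g$ is $G$-invariant, that is, $g\in\cF(C)$.

Finally, the local rings are Noetherian and evaluation is injective.
So $W$ lies in a finitely generated module at $P$ exactly when the poles of the $X_x$ at $P$ have bounded order, and this fails precisely at $\alpha$ and $\beta$.
\end{proof}
Both descriptions are unchanged if $W$ is multiplied by a non-zero series or replaced by a commensurable space.

\section{Variations vanishing near two vertices}\label{VAR}
The unit $\psi_{0,m}/\psi_0$ plays the role of a transmission coefficient between two vertices.
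We now show that it can be varied almost at will without disturbing the solution near either of them.
\begin{prop}\label{hidden}
There is a constant $b$ with the following property.
For every $J\geq1$ there are $m>0$ and a space $D$ of linear forms on $U$, all vanishing on $U_0(J)$ and $U_{(0,m)}(J)$, such that the series $\delta\log(\psi_{0,m}/\psi_0)$, $\delta\in D$, fill a subspace of codimension at most $b$ in $\cO/t^J\cO$.
\end{prop}
\begin{proof}
Use the data on the axes as coordinates, and write $\partial_j=\partial/\partial u_{0,j}$.
For $1\leq j<m$ put $Z_j:=(\partial_j\sfs_{0,m})/\sfs_{0,m}'\in\fg$.
Only two consecutive factors of $\sfs_{0,m}$ involve $u_{0,j}$.
By the chain rule $Z_j$ is independent of $m$, and
\begin{equation}
Z_{i+j}=(T^iZ_j)|\sfs_{0,i},\qquad i\geq0,\label{Zshift}
\end{equation}
where $T$ shifts the coefficients by $e_2$.
The field $Z_1$ is regular away from $0$ and $\beta$.
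It is not zero, because in $\sfs_{0,2}(w_0^+)=w_{0,2}^+$ the series $w_0^+$ involves $u_{0,1}$ while $w_{0,2}^+$ does not.
By transcendence $Z_1(w_0^\pm)\neq0$.
So by (\ref{pull}) and (\ref{Zshift}) the components $Z_j^\pm$ at $\beta$ have order exactly $\pm j$ plus a constant, and the poles of $Z_j^0$ at $\beta$ and of $Z_j$ at $0$ have bounded order.

Let $\cV_l$ be the bundle obtained from $\cV$ by allowing a pole of order $a$ at $0$, poles of order $a$ in $\xi^+$ and $\xi^0$ at $\beta$, and a pole of order $l$ in $\xi^-$ at $\beta$.
We fix $a$ so large that all $Z_j$ lie in $L:=\bigcup_lH^0(C,\cV_l)$.
Subtracting multiples of the $Z_j$ reduces any element of $L$ to a section of one fixed $\cV_l$.
So their span has finite codimension in $L$, and we call this codimension $b$.

We claim that $L$ maps onto the quadratic polynomials over $\cO/t^J\cO$.
It is enough that $H^1(C,\cV_l(-J\alpha))=0$ for large $l$.
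By Serre duality this space is dual to the space of homomorphisms from $\cV_l(-J\alpha)$ to the canonical bundle.
The latter spaces have finite dimension and decrease with $l$, so we need only show that their intersection is zero.
An element of the intersection is $\rmd\kappa$ times an $\cF(E)$-linear form in the coefficients of $\xi$.
It takes a regular value at $\beta$ on $(\kappa-\beta)^{-l}(c-w_0^+)^2$ for every $l$, so it annihilates $(c-w_0^+)^2$.
Since $w_0^+$ is transcendental it vanishes, which proves the claim.

Modulo $t^J$, the $Z_j$ with $j\geq1$ therefore span a subspace of codimension at most $b$.
By (\ref{Zshift}) so do those with $j>J$, because $T$ is an automorphism of $\CC(u)$ and $\sfs_{0,J}$ is regular at $\alpha$.
Choose $m>2J$ so large that the indices $J<j<m-J$ suffice.
Let $D$ consist of the combinations $\delta=\sum a_j\partial_j$ over this range for which $Z=\sum a_jZ_j$ satisfies
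\begin{equation}
Z\equiv\gamma\,\frac{(c-v_0^+)(c-v_0^-)}{v_0^+-v_0^-}\pmod{t^J}
\end{equation}
for some $\gamma\in\cO$.
The $\gamma$ which occur fill a subspace of codimension at most $b$ in $\cO/t^J\cO$.

Such a $\delta$ annihilates $U_0(J)$, $v_0^\pm$, $\psi_0$, and the $u_{0,j}$ with $|j-m|\leq J$.
Also
\begin{equation*}
\delta v^\pm_{0,m}=\sfs_{0,m}'(v_0^\pm)Z(v_0^\pm)\equiv0\pmod{t^J}.
\end{equation*}
The triangular dependence in Proposition \ref{formal} now gives $\delta u_{n,m}=0$ for $|n|\leq J$, so $\delta$ annihilates $U_{(0,m)}(J)$.
Lastly $\psi_{0,m}=\cH_\kappa(u_{0,m},v^+_{0,m})/\sfs'_{0,m}(v_0^+)$ and $\delta\sfs_{0,m}'=(\sfs_{0,m}'Z)'$, whence $\delta\log\psi_{0,m}\equiv-Z'(v_0^+)\equiv-\gamma$ modulo $t^J$.
\end{proof}

\section{Invariance of the marked spectral curve}\label{INV}
Objects belonging to a second equation of the form (\ref{Q}), with its own $\epsilon$, modulus and parameters, will carry a star.
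Its local parameter is written $t_*$.
\begin{prop}\label{main}
If there is a transformation from one equation of the form (\ref{Q}) to another, then their marked spectral curves are isomorphic.
\end{prop}
\begin{proof}
{\it Step 1: an operator on series.}
By Proposition \ref{sq} there is a linear map $\Psi:U\rightarrow\cF((t))$ with $\Psi(\rmd u_x)=\psi_x$.
We extend it to $V$.
Let $\pi_x:V\rightarrow U$ be the projection along $Y_x$.
If $z$ is a neighbour of $x$, then $\pi_x-\pi_z$ takes values in $U_x(R)$ by Definition \ref{trdef}, and $\Psi(U_x(R))\subset t^{n-R}\cO$.
So the limit
\begin{equation}
\Psi(\theta):=\lim_{n\rightarrow+\infty}\Psi(\pi_{n,m}\theta),\qquad\theta\in V,\label{limit}
\end{equation}
exists and is independent of $m$.
The series $\chi_x:=\Psi(\rmd u_x^*)$ solve the linearised starred equation, and $\ord\chi_x\geq n-R$.

The $\psi^*_{n,0}$ form a topological basis of $\cF((t_*))$.
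Define a continuous linear map $S:\cF((t_*))\rightarrow\cF((t))$ by $S\psi^*_{n,0}=\chi_{n,0}$, so that
\begin{equation}
\ord Sg\geq\ord g-R.\label{bound}
\end{equation}
Then $S\psi^*_x=\chi_x$ for all $x$.
Indeed the difference solves the linearised starred equation.
If it vanishes on one row, its consecutive values on an adjacent row differ by non-zero factors from $\cF$.
They therefore have a common order, which is at least $n-R$ for every $n$, so they vanish.

The space $U^*_0(N)$, of dimension $4N+1$, lies in $V_0(N+R)$, of dimension $4(N+R)+1+\ell$.
Letting $N$ grow shows that $U^*$ has codimension at most $4R+\ell$ in $V$.
Consequently
\begin{equation}
SW^*=\Psi(U^*)\ \textrm{ is commensurable with }\ W=\Psi(U),\label{comm}
\end{equation}
and in particular $S\neq0$.

{\it Step 2: locality.}
Call $a:\ZZ^2\rightarrow\cF$ {\it local} if there is an $N$ such that $\rmd a_x\in V_x(N)$ for all $x$.
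Local functions form a ring, closed under shifts, which contains every fixed rational expression in shifts of $u$ or of $u^*$.
We claim that each matrix entry of
\begin{equation}
S_x:=\psi_x^{-1}\,S\,\psi_x^*,
\end{equation}
with respect to the powers of $t_*$ and $t$, is local.

By Cartan's lemma the coefficients of $\rmd u_x^*$ and $\rmd y_{x-e_1}$ in the natural basis of $V_x(R)$ are local.
By iteration, $\pi_{x+je_1}\rmd u^*_x$ is for each $j\geq0$ a combination with local coefficients of the $\rmd u_{x+z}$, $|z|\leq R+j$.
Its image under $\Psi$ agrees with $\chi_x$ modulo $t^{n+j-R}$.
So every coefficient of $\chi_x/\psi_x$ is local.
Now expand $t_*^j=\sum_{i\geq j}a_i\psi^*_{x+ie_1}/\psi^*_x$, where the $a_i$ are fixed rational expressions in shifts of $u^*$.
Then $S_xt_*^j=\sum_{i\geq j}a_i\chi_{x+ie_1}/\psi_x$.
The term with index $i$ has order at least $i-R$, and the claim follows.

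{\it Step 3: an intertwining relation.}
Call an operator {\it $N$-small} if it maps $t_*^{-N}\cO^*$ into $t^N\cO$.
This property survives multiplication by $\cO$ on the left and by $\cO^*$ on the right.
Let $A_N$ be the space of $\gamma\in\cO$ such that $S_0\gamma^*-\gamma S_0$ is $N$-small for some $\gamma^*\in\cO^*$.
Each $S_x$ obeys (\ref{bound}), so $A_N\supset t^{2N+R}\cO$.

Let variations act on operators through their matrix entries.
By (\ref{bound}), whether $\delta S_x$ is $N$-small depends on a finite set of entries, the same for all $x$.
By Step 2 there is thus a $J\geq2N+R$ such that $\delta S_x$ is $N$-small whenever $\delta$ annihilates $V_x(J)$.
Take $m$ and $D$ from Proposition \ref{hidden}, put $x=(0,m)$, and extend each $\delta\in D$ to $V$ by $\delta y_0=0$.
After imposing the $\ell$ linear conditions $\delta y_x=0$, both $\delta S_0$ and $\delta S_x$ are $N$-small.
In terms of the units $h=\psi_x/\psi_0$ and $h^*=\psi^*_x/\psi^*_0$ we have $S_x=h^{-1}S_0h^*$, and therefore
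\begin{equation}
h\,(\delta S_x)\,(h^*)^{-1}-\delta S_0=S_0\,(\delta\log h^*)-(\delta\log h)\,S_0.
\end{equation}
So $\delta\log h\in A_N$.
It follows that $A_N$ has codimension at most $b+\ell$ in $\cO$, a bound independent of $N$.

The $A_N$ decrease, so they stabilise, and some $t^j\cO$ lies in all of them.
Given $\gamma\in t^j\cO$, choose for each $N$ a corresponding $\gamma^*_N$.
The $g\in\cO^*$ for which $S_0g$ is $N$-small form an ideal, and these ideals decrease to zero because $S_0\neq0$.
Hence $\gamma_N^*$ converges, and its limit satisfies $S_0\gamma^*=\gamma S_0$ exactly.
Apply this to $\gamma=t^{j+1}$ and $\gamma=t^j$.
The two limits are non-zero, and their quotient $\tau\in\cF((t_*))$ satisfies
\begin{equation}
S_0\,\tau=t\,S_0.\label{inter}
\end{equation}

{\it Step 4: the isomorphism.}
Choose $g$ with $S_0g\neq0$.
By (\ref{bound}) and (\ref{inter}), $i+\ord S_0g\geq i\ord\tau+\ord g-R$ for every $i\in\ZZ$, so $\ord\tau=1$.
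Let $\sigma:\cF((t_*))\rightarrow\cF((t))$ be the continuous $\cF$-isomorphism of fields taking $\tau$ to $t$.
By (\ref{inter}) and continuity, $Sg=a\,\sigma(g)$ for all $g$, with a fixed series $a\neq0$.
By (\ref{comm}), $a\,\sigma(W^*)$ is commensurable with $W$.
Proposition \ref{recover} now shows that $\sigma$ maps $\cF(C^*)$ onto $\cF(C)$ and matches $\{\alpha^*,\beta^*\}$ with $\{\alpha,\beta\}$.
It preserves orders, so $\alpha^*$ corresponds to $\alpha$.

The marked curves are thus isomorphic over $\cF$, and in particular have the same genus.
In genus zero they are then isomorphic over $\CC$.
In genus one, take $\alpha$ and $\alpha^*$ as origins and recall that homomorphisms between complex elliptic curves over any extension field are already defined over $\CC$.
\end{proof}

\section{The classes of the ABS list}\label{ABS}
For the equations other than Q4 we rely on Propositions 4 and 5 of \cite{aj}, which state the following.
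Take three solutions $v_1,v_2,v_3$ of the natural B\"acklund system of such an equation, and let $\varphi$ be their cross-ratio with a suitable fixed function depending only on the parity of $n+m$.
Then the cross-ratio of $\varphi$ around each quadrilateral is an explicit constant, so $\varphi$ solves the lattice Schwarzian KdV equation.
Conversely $(u,v_2,v_3)$ is recovered, by compatible birational maps along the edges, from any solution $\varphi$ with distinct values at adjacent vertices.
In our terms, $(u;v_1,v_2,v_3)\leftrightarrow(\varphi;u,v_2,v_3)$ is an equivalence.
We call the original equation non-degenerate if the constant differs from $0,1,\infty$ for a generic B\"acklund parameter.
This only excludes special values such as equal lattice parameters.

\begin{prop}\label{class}
For non-degenerate ABS equations $\cP$ and $\cP^*$ the following are equivalent.
\begin{enumerate}
\item There is a transformation from $\cP$ to $\cP^*$.
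\item The two equations are joined by a finite chain of equivalences.
\item Either neither equation is Q4, or both are and there is $\mu\in\CC\setminus\{0\}$ with
\begin{equation}
\mu\Lambda=\Lambda^*,\qquad \mu(\alpha-\beta)\equiv\alpha^*-\beta^*\pmod{\Lambda^*}.\label{crit}
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Proposition \ref{comp} shows that (ii) implies (i).
Together with the result just quoted, it also lets us assume that both equations have the form (\ref{Q}).
Then (i) implies (iii) by Proposition \ref{main}, since an isomorphism $\CC/\Lambda\rightarrow\CC/\Lambda^*$ is affine.

To deduce (ii) from (iii) we first translate the parameters.
Fix $\kappa\in\CC$ distinct from $0,\alpha,\beta$ on $C$, and take a solution $(u,v)$ of (\ref{bt}) with $v_0$ free.
Put
\begin{equation}
(u',v')=\left\{\begin{array}{ll}(u,v),& n+m\ \textrm{even},\\ (v,u),& n+m\ \textrm{odd}.\end{array}\right.\label{swap}
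\end{equation}
Directly from (\ref{Q}),
\begin{equation}
\cQ_{\alpha-\kappa,-\kappa}(u,\wt{v},v,\wt{u})=-\cQ_{\alpha,\kappa}(u,\wt{u},v,\wt{v}),
\end{equation}
so $(u',v')$ satisfies (\ref{bt}) with $(\alpha,\beta,\kappa)$ replaced by $(\alpha-\kappa,\beta-\kappa,-\kappa)$.
Recall from \cite{abs1,as} that (\ref{Q}) has a three-leg form $F_\alpha(u,\wt{u})/F_\beta(u,\wh{u})=F_{\alpha-\beta}(u,\th{u})$, with the same function $F$ on all legs.
Dividing the three-leg forms of the two equations (\ref{bt}) gives
\begin{equation*}
\frac{F_{\alpha-\kappa}(u,\wt{v})}{F_{\beta-\kappa}(u,\wh{v})}=\frac{F_\alpha(u,\wt{u})}{F_\beta(u,\wh{u})}=F_{\alpha-\beta}(u,\th{u}),
\end{equation*}
and the same holds with $u$ and $v$ exchanged.
Thus $u'$ satisfies $\cQ_{\alpha-\kappa,\beta-\kappa}=0$.
Repeating the construction with $-\kappa$ undoes it, so (\ref{swap}) is an equivalence.

The lattice Schwarzian KdV equation depends only on $\alpha/\beta$, and $(\alpha-\kappa)/(\beta-\kappa)$ takes every other value except $0,1,\infty$.
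This settles the case $\epsilon=0$.

For Q4 two kinds of point transformation are also needed.
By the covariance under $G$ noted in Section \ref{RICC}, the changes $u\rightarrow\sfg_\omega^n(u)$ and $u\rightarrow\sfg_\omega^m(u)$ add $\omega$ to $\alpha$ and to $\beta$ respectively.
With these and (\ref{swap}), condition (\ref{crit}) is reduced to the case $\alpha^*=\mu\alpha$, $\beta^*=\mu\beta$.
Now $f(z+K)$ and $f^*(\mu z+K^*)$ are even elliptic functions of order two with the same periods, so one is a M\"obius transform of the other.
That M\"obius map identifies the two equations, because the factorisation
\begin{equation}
\fl\qquad\cQ_{\alpha,\beta}(u,\wt{u},f(\zeta),f(\zeta+\alpha))\propto(u-f(\zeta+\beta))(\wt{u}-f(\zeta+\alpha-\beta)),\quad\zeta\in E,\label{fact}
\end{equation}
given in the proof of Proposition 1 of \cite{aj}, characterises $\cQ_{\alpha,\beta}$ up to a constant among multi-affine polynomials.
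To see this, note that $(f(\zeta),f(\zeta+\alpha))$ traces an irreducible curve of bidegree $(2,2)$.
The four coefficients with respect to $u,\wt{u}$ are determined by their restrictions to this curve, which are sections of a line bundle of degree four on $E$.
By (\ref{fact}) they define a map of degree four to $\mathbb{P}^3$, so they have no common zero.
The ratio of two polynomials satisfying (\ref{fact}) therefore restricts to a function on $E$ without poles, and is constant.
\end{proof}
The relation between $u,\wt{v},\wh{v},\th{u}$ used here is the tetrahedron equation of \cite{abs1}.
That only $\alpha-\beta$ should matter is suggested by the work of Adler and Suris \cite{as}, where the Toda-type system induced by Q4 on the even sublattice involves only this difference.

We point out that (\ref{swap}) and the maps $\sfg_\omega^n$, $\sfg_\omega^m$ have period two on the lattice.
If only autonomous transformations are admitted then (iii) remains necessary, but we do not claim that it is sufficient.

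\section{The multi-quadratic equation Q4$^*$}\label{STAR}
The equation Q4$^*$ of \cite{an} has degree two in each vertex and the same edge biquadratics as Q4, which makes a transformation between the two plausible.
It defines a single-valued evolution once variables are added on the edges.
We use the autonomous single-valued form given by Atkinson \cite{atk2}:
\begin{eqnarray}
\cR(a,v,\wt{v};p^2)=0,\qquad \cR(b,v,\wh{v};q^2)=0,\label{edge}\\
\fl\qquad q^2a\wh{a}=p^2b\wt{b},\qquad (1-q^2)(1-a)(1-\wh{a})=(1-p^2)(1-b)(1-\wt{b}),\label{FI}
\end{eqnarray}
where
\begin{equation*}
\fl\qquad\eqalign{
\cR(a,v,\wt{v};A):=(1+\nu v)(1+\nu\wt{v})a^2-[(1+\nu^2)(1+v\wt{v})A+2\nu(v+\wt{v})]a\\
\qquad\qquad+(\nu+v)(\nu+\wt{v})A.}
\end{equation*}
Here $\nu^4\neq0,1$, and $p^2,q^2$ are distinct and different from $0$, $1$ and $4\nu^2/(1+\nu^2)^2$.
Equations (\ref{FI}) are the Yang-Baxter map $F_I$.
By Proposition 1 of \cite{atk2} they are the compatibility condition of (\ref{edge}) as a Riccati system for $v$, and elimination of $a$ and $b$ yields the quad equation Q4$^*$ for $v$.
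By a solution of Q4$^*$ we mean the field $v$ of a solution of (\ref{edge}), (\ref{FI}).
Independent choices of branch on each quadrilateral are not considered.

\begin{prop}\label{star}
Equation Q4$^*$ is equivalent to the ABS equation A2.
There is no transformation in either direction between Q4$^*$ and any non-degenerate instance of Q4.
\end{prop}
\begin{proof}
The first equation in (\ref{FI}) is the condition for the existence of a potential $u$, with $u_0$ free, such that
\begin{equation}
a=pu\wt{u},\qquad b=qu\wh{u}.\label{pot}
\end{equation}
After this substitution and division by $pq$, the second equation becomes
\begin{equation}
\fl\qquad(p-1/p)(u\wh{u}+\wt{u}\th{u})-(q-1/q)(u\wt{u}+\wh{u}\th{u})-(p/q-q/p)(1+u\wt{u}\wh{u}\th{u})=0,
\end{equation}
which is a non-degenerate instance of A2.
Conversely a generic solution of A2 gives a solution of (\ref{FI}) through (\ref{pot}), and then (\ref{edge}) can be solved with $v_0$ free.
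Along an edge, $\wt{v}$ is a M\"obius function of $v$ with coefficients depending on $u\wt{u}$, while $u\wt{u}$ is an algebraic function of $v$ and $\wt{v}$.
So $(u;v)\leftrightarrow(v;u)$ is an equivalence.
The second statement follows from Propositions \ref{comp} and \ref{class}.
\end{proof}
Potentials such as (\ref{pot}) go back to Papageorgiou, Tongas and Veselov \cite{ptv} (cf.\ \cite{kn}), so the equivalence is assembled from known pieces.
It is the invariance of the spectral curve which turns it into a negative answer to the question in \cite{kol}.
In particular, elliptic edge biquadratics alone do not place an equation in the class of Q4.

\section*{References}
\begin{thebibliography}{99}
\bibitem{adl} Adler V E 1998 B\"acklund transformation for the Krichever-Novikov equation {\it Int. Math. Res. Not.} no 1, 1--4
\bibitem{abs1} Adler V E, Bobenko A I and Suris Yu B 2003 Classification of integrable equations on quad-graphs. The consistency approach {\it Commun. Math. Phys.} {\bf 233} 513--43
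\bibitem{abs2} Adler V E, Bobenko A I and Suris Yu B 2009 Discrete nonlinear hyperbolic equations. Classification of integrable cases {\it Funct. Anal. Appl.} {\bf 43} 3--17
\bibitem{as} Adler V E and Suris Yu B 2004 Q4: integrable master equation related to an elliptic curve {\it Int. Math. Res. Not.} no 47, 2523--53
\bibitem{atk1} Atkinson J 2008 B\"acklund transformations for integrable lattice equations {\it J. Phys. A: Math. Theor.} {\bf 41} 135202
\bibitem{atk2} Atkinson J 2013 Idempotent biquadratics, Yang-Baxter maps and birational representations of Coxeter groups, arXiv:1301.4613
\bibitem{aj} Atkinson J and Joshi N 2010 The Schwarzian variable associated with discrete KdV-type equations, arXiv:1010.1916
\bibitem{an} Atkinson J and Nieszporski M 2012 Multi-quadratic quad equations: integrable cases from a factorised-discriminant hypothesis, arXiv:1204.0638
\bibitem{ds} Demskoi D K and Sokolov V V 2006 On recursion operators for elliptic models, arXiv:nlin/0607071
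\bibitem{hie} Hietarinta J 2005 Searching for CAC-maps {\it J. Nonlinear Math. Phys.} {\bf 12} suppl 2, 223--30
\bibitem{igo} Igonin S 2012 Higher jet prolongation Lie algebras and B\"acklund transformations for (1+1)-dimensional PDEs, arXiv:1212.2199
\bibitem{im} Igonin S and Manno G 2018 On Lie algebras responsible for zero-curvature representations and B\"acklund transformations of (1+1)-dimensional scalar evolution PDEs, arXiv:1804.04652
\bibitem{kn} Kassotakis P and Nieszporski M 2011 Families of integrable equations {\it SIGMA} {\bf 7} 100
\bibitem{kol} Kolesnikov M P 2026 Multi-quadratic equations associated with KdV-type equations, arXiv:2611.14361
\bibitem{kv} Krasil'shchik I S and Vinogradov A M 1989 Nonlocal trends in the geometry of differential equations {\it Acta Appl. Math.} {\bf 15} 161--209
\bibitem{mw} Mikhailov A V and Wang J P 2011 A new recursion operator for the Viallet equation, arXiv:1105.1269
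\bibitem{mul} Mulase M 1990 Category of vector bundles on algebraic curves and infinite dimensional Grassmannians {\it Int. J. Math.} {\bf 1} 293--342
\bibitem{nij} Nijhoff F W 2002 Lax pair for the Adler (lattice Krichever-Novikov) system {\it Phys. Lett. A} {\bf 297} 49--58
\bibitem{nah} Nijhoff F W, Atkinson J and Hietarinta J 2009 Soliton solutions for ABS lattice equations: I. Cauchy matrix approach {\it J. Phys. A: Math. Theor.} {\bf 42} 404005
\bibitem{nc} Nijhoff F W and Capel H W 1995 The discrete Korteweg-de Vries equation {\it Acta Appl. Math.} {\bf 39} 133--58
\bibitem{ptv} Papageorgiou V G, Tongas A G and Veselov A P 2006 Yang-Baxter maps and symmetries of integrable equations on quad-graphs {\it J. Math. Phys.} {\bf 47} 083502
\bibitem{sw} Segal G and Wilson G 1985 Loop groups and equations of KdV type {\it Publ. Math. IHES} {\bf 61} 5--65
\bibitem{ssy} Svinolupov S I, Sokolov V V and Yamilov R I 1983 On B\"acklund transformations for integrable evolution equations {\it Sov. Math. Dokl.} {\bf 28} 165--8
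\end{thebibliography}

\end{document}
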